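\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\title[Gonality and Dehn filling]{Gonality and genus of canonical components
under Dehn filling of any number of cusps}
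\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In what follows $M$ is an orientable hyperbolic 3-manifold, complete and of
finite volume, with cusps $T_0,\dots,T_k$, where $k\ge1$. Each cusp carries a
fixed framing $\mu_i,\lambda_i$. Given slopes $r=(r_1,\dots,r_k)$, with
$r_i=p_i/q_i$ in lowest terms, we fill every cusp but $T_0$ and call the result
$M(-,r)$. If it is hyperbolic, a component of its $\SL_2(\C)$ character variety
through a discrete faithful character is a curve. This is a {\em canonical
component}, and we denote it by $X_0(r)$. For a curve $X$, the symbols
$\gamma(X)$, $g(X)$ and $d(X)$ stand for its gonality (the least degree of a
nonconstant rational function), its geometric genus and its degree.

Petersen and Reid \cite{PR} proved that $\gamma(X_0(r))$ is bounded in terms of
$M$ when $k=1$. They showed, by computing with the double twist knots, that this
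fails for $k=2$. Here we determine the gonality, up to a bounded factor, for
every $M$, every $k$ and every hyperbolic filling.

The statements need some notation. We write $\alpha\lesssim\beta$ if
$\alpha\le c\beta$ for a constant $c$ depending only on $M$ and the framings, and
$\alpha\asymp\beta$ if also $\beta\lesssim\alpha$. The height of $r_i$ is
$h_i=\max\{|p_i|,|q_i|\}$. For $J\subset\{1,\dots,k\}$ put
\[ h_J=\prod_{j\in J}h_j,\qquad h_J^*=h_J\big/\max_{j\in J}h_j, \]
both being $1$ if $J$ is empty. Let $t_i$ be the square of an eigenvalue of the
core of the $i^{th}$ filling solid torus. The $t_i$ are functions on a cover
$C(r)$ of $X_0(r)$ of degree at most $2^{k+1}$ (see \S\ref{sec:char}). Let $w(r)$
be the least degree of a nonconstant monomial $t_1^{b_1}\cdots t_k^{b_k}$,
$b\in\Z^k$, and let $w(r)=1$ if there is none.

\begin{thm}\label{thm:main}
If $M(-,r)$ is hyperbolic, then
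\[ \gamma(X_0(r))\asymp w(r)\lesssim\frac{h_1\cdots h_k}{\max_i h_i}. \]
\end{thm}

For $k=1$ this is the theorem of Petersen and Reid, who also noticed that their
map of bounded degree is an eigenvalue of the core. The upper bounds are easy in
general. The substance is the lower bound for the gonality.

The next two theorems evaluate $w(r)$ in terms of the slopes. A statement holds
for {\em long} $r$ if it holds whenever all the $h_i$ exceed a constant depending
on $M$ and the framings. The answer involves geometric isolation in the sense of
Neumann and Reid \cite{NR}. Let $B\subset\{1,\dots,k\}$ be the smallest set such
that the cusps indexed by $B\cup\{0\}$ are strongly geometrically isolated from
the others; the definition we use is in \S\ref{sec:iso}. For every $M$, this set
gives the best possible bound in terms of heights.

\begin{thm}\label{thm:sharp}
For long $r$ we have $\gamma(X_0(r))\lesssim h_B^*$. Conversely, for all
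sufficiently large $H_1,\dots,H_k$ there is an $r$ with $H_i/2\le h_i\le H_i$ for
all $i$ and $\gamma(X_0(r))\gtrsim h_B^*$.
\end{thm}

Individual fillings can have smaller gonality, for instance when the $t_i$
satisfy multiplicative relations. Let $I=I(r)$ be any maximal subset of
$\{1,\dots,k\}$ such that the $t_i$, $i\in I$, are multiplicatively independent
modulo constants. A {\em similarity} is a linear isomorphism
$H_1(T_j;\Q)\to H_1(T_i;\Q)$, for distinct $i,j\ge1$, which preserves the
Euclidean structures of the cusps up to scale.

\begin{thm}\label{thm:slopes}
There is a finite set $\Sigma$ of similarities, depending only on $M$, such that
the following hold for long $r$. Call $r_j$ {\em related} to $r_i$ if an element
of $\Sigma$ carries the slope $r_j$ to the slope $r_i$.
\begin{enumerate}
\item If $j\notin I$, then $t_j$ is constant or $r_j$ is related to some $r_i$
with $i\in I$.
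\item If no two slopes are related, then $\gamma(X_0(r))\asymp$ the least degree
of a nonconstant trace function of a core (or $1$, if there is none).
\item If none of $T_1,\dots,T_k$ is geometrically isolated from $T_0$, then no
$t_j$ is constant, and
\[ \gamma(X_0(r))\asymp h_I^*. \]
\end{enumerate}
\end{thm}

Thus, in the situation of (3), the upper bound in Theorem~\ref{thm:main} is the
true order of the gonality for all long unrelated slopes. If the filled cusps
have pairwise incommensurable shapes there are no similarities, and this covers
all long $r$.

The same methods apply to the genus, and to the degree of the plane curve
$A_0(r)$ traced out by the eigenvalues of $\mu_0$ and $\lambda_0$ on $C(r)$.

\begin{thm}\label{thm:genus}
For long $r$,
\[ d(A_0(r))\asymp h_I\qquad\text{and}\qquad g(X_0(r))\lesssim h_I. \]
If none of $T_1,\dots,T_k$ is geometrically isolated from $T_0$ and $|I|\ge2$,
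then $g(X_0(r))\asymp h_I$.
\end{thm}

For $k=1$, the bounds in \cite{PR} are $d(A_0(r))\lesssim h_1$ and
$g(A_0(r))\lesssim h_1^2$, and it is left open there whether the second is
optimal. Theorem~\ref{thm:genus} gives a linear bound for the genus of $X_0(r)$,
and its proof gives the same for $A_0(r)$. Petersen and Reid also asked whether
canonical components can form an expander family. We show in
\S\ref{sec:laplace} that they cannot if the volumes are bounded.

The lower bounds come from a theorem about curves in a torus
$\T=(\C^*)^N$. For a curve $C\subset\T$, let $w(C)$ be the least degree of a
monomial that is nonconstant on $C$.

\begin{thm}\label{thm:toric}
Let $Z\subset\T$ be defined by equations of degree at most $d$. Let $C$ be a
one-dimensional irreducible component of the intersection of $Z$ with a translate
of a subtorus. Then $\gamma(C)\le w(C)\le c\,\gamma(C)$, where $c$ depends only
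on $N$ and $d$.
\end{thm}

For smooth curves on toric surfaces, gonality and monomial maps have been
compared much more precisely by Castryck and Cools \cite{CC} and Kawaguchi
\cite{Kaw}. For smooth complete intersections in projective space there are the
bounds of Lazarsfeld and of Hotchkiss, Lau and Ullery (see \cite{HLU}). The
intersections that arise from Dehn filling may be singular and reducible, and we
must treat one prescribed component.

Several of our tools are adapted from earlier work. Lemma~\ref{lem:partial} is a
weighted, infinitesimal form of the converse to B\'ezout's inequality due to
Chardin and Philippon \cite{CP} and Walsh \cite{Wal}. Lemma~\ref{lem:ax} uses the
method of Ax \cite{Ax}, and its consequence Lemma~\ref{lem:envelope} is a form of
the known structure theory of anomalous subvarieties \cite{BMZ}.
Proposition~\ref{prop:generic} serves as a substitute for the toric Bertini
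theorems of \cite{FMZ,AS}. The idea of controlling relations among cores through
anomalous subvarieties and cusp shapes is due to Jeon \cite{J1,J2}. We use
ultraproducts, and our constants are not explicit.

\section{Algebraic Geometry and Curves in Tori}\label{sec:alg}

\subsection{Preliminaries}

Curves are irreducible unless we say otherwise. The degree $\deg f$ of a rational
function is computed on the smooth projective model, and is $0$ for constants. If
$C\dashrightarrow C'$ is dominant of degree $e$, then by
\cite[Proposition A.1]{Poo}
\begin{equation}\label{eq:cover}
\gamma(C')\le\gamma(C)\le e\,\gamma(C').
\end{equation}
We embed $\T$ in $\C^{2N}$ by its coordinates and their inverses, and write $x^a$,
$a\in\Z^N$, for its characters. A {\em coset} is a translate $\theta G$ of a
subtorus $G$. We use freely the standard fact that if an algebraic set is defined
in bounded degree, then so are its components, its singular locus, the closures
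of its projections, and their radical ideals.

\begin{definition}
A curve $C\subset\T$ is a {\em toric section of complexity at most $d$} if it
lies in a coset $\theta G$ with the following property. At a general point of
$C$, the differentials of the Laurent polynomials of degree at most $d$ that
vanish on $C$ cut out the tangent line of $C$ from the tangent space of
$\theta G$.
\end{definition}

The smallest coset containing $C$ then has this property too.

\begin{lemma}\label{lem:reduce}
Let $Z\subset\C^m\times\T$ be defined by equations of degree at most $d$, let
$\pi$ be the projection to $\T$, and let $C$ be a one-dimensional component of
$Z\cap\pi^{-1}(\theta G)$. The following hold with bounds depending only on $m$,
$N$ and $d$.
\begin{enumerate}
\item $g(C)\lesssim d(C)$.
\item If $\pi(C)$ is a point, then $d(C)$ is bounded.
\item Otherwise the closure $C'$ of $\pi(C)$ is a toric section of bounded
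complexity, and $C\to C'$ has bounded degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z'$ be a component of $Z$ containing $C$, and let $W$ be the closure of
$\pi(Z')$. Call a point of $Z'$ bad if it is singular, or maps to a singular
point of $W$, or if the differential of $Z'\to W$ or of $Z'\to\T/G$ has less than
its generic rank there. The differential of $\T\to\T/G$ is given by forms
$\sum a_j\,dx_j/x_j$, whose degrees do not depend on $G$. So the bad points form
a proper closed subset defined in bounded degree. If it contains $C$, replace
$Z'$ by one of its components containing $C$, and repeat. The dimension drops at
each step, so we reach a $Z'$ of bounded degree for which a general point $P$ of
$C$ is not bad.

Near $P$ the map $Z'\to\T/G$ has constant rank, and its fiber through $P$ is $C$.
Hence
\[ T_PC=T_PZ'\cap d\pi^{-1}\big(T_{\pi(P)}\theta G\big). \]
As $d\pi$ maps $T_PZ'$ onto $T_{\pi(P)}W$, we get
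$d\pi(T_PC)=T_{\pi(P)}W\cap T_{\pi(P)}\theta G$. This gives the first assertion
of (3). A general fiber of $C\to C'$ consists of isolated points of a fiber of
$\pi|_Z$, and in case (2) the curve $C$ is a component of such a fiber. The rest
of (2) and (3) follows.

The displayed equation exhibits $T_PC$ as the kernel of a polynomial matrix of
bounded degree. By Cramer's rule there is a polynomial vector field $\xi$, of
bounded degree $c$, which is tangent to $C$ and not identically zero on it. A
derivation of $\C[C]$ preserves its integral closure \cite{Sei}. So on the smooth
projective model, $\xi$ has poles only at infinity. At such a point let $e$ be
the largest pole order of a coordinate $z$. Then $\xi z$, and therefore $\xi$,
has a pole of order at most $ce$. The numbers $e$ add up to $d(C)$, so
$2g(C)-2\le c\,d(C)$.
\end{proof}

\subsection{Two Key Lemmas}

Let $C\subset(\C^*)^n$ be a curve on which the coordinates $z_i$ have degrees
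$d_i>0$. Give $z^b$ the {\em weight} $\sum|b_i|d_i$, and give a Laurent
polynomial the largest weight of its monomials. For $1\le j\le n-1$, the {\em
partial degree} $\delta_j$ is the least $\delta$ for which there are $j$ Laurent
polynomials of weight at most $\delta$ that vanish on $C$ and have independent
differentials at a general point of $C$.

We will need B\'ezout's inequality with weights. Fix the value of $z_i$, and take
$n-1$ Laurent polynomials of weights at most $m_1,\dots,m_{n-1}$. The number of
their isolated common zeros in $(\C^*)^{n-1}$, with multiplicity, is at most
\begin{equation}\label{eq:bezout}
c_n\,m_1\cdots m_{n-1}\Big/\prod_{l\ne i}d_l.
\end{equation}
Indeed, clearing denominators multiplies weights by at most $n+1$. The
substitution $z_l=y_l^{d_l}$ then turns weights into degrees and multiplies the
number of zeros by $\prod_{l\neq i}d_l$.

\begin{lemma}\label{lem:partial}
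$\delta_1\cdots\delta_{n-1}\asymp d_1\cdots d_n$, with constants depending only
on $n$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:bezout} to the $d_n$ points of a general fiber of $z_n|_C$
gives $\prod d_i\lesssim\prod\delta_j$. For the converse, let
$\fp\subset\C[z_1,\dots,z_n]$ be the ideal of $C$. The localization $\cO$ at $\fp$
is regular of dimension $n-1$. Let $\fp_m$ consist of the elements of $\fp$ of
weight at most $m$, and let $m_j$ be the least $m$ for which $\fp_m\cO$ has
height at least $j$. We show that $\prod m_j\lesssim\prod d_i$, and then that
$\delta_j\lesssim m_j$.

For real $m>0$, let $\cH(m)$ be the dimension of the space of restrictions to $C$
of polynomials of weight at most $m$. Put
\[ e(m)=\#\{i:d_i\le m\}-\#\{j:m_j\le m\}. \]
We claim that if $(m,m']$ contains no $d_i$ and no $m_j$, then
\begin{equation}\label{eq:growth}
\cH(m')\gtrsim(m'/m)^{e(m)}\,\cH(m).
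\end{equation}
Only the variables with $d_i\le m$ occur in weight at most $m'$. Take a prime of
least height containing $\fp_{m'}$ and contained in $\fp$. It defines an
irreducible variety $Y$ of dimension $e=e(m)$ in the affine space of these
variables. A polynomial of weight at most $m'$ vanishes on $C$ if and only if it
vanishes on $Y$.

At a general point of $Y$, some $e$ of the variables are local coordinates.
Attach to each nonzero function on $Y$ the lexicographically least exponent in
its Taylor series at this point. The polynomials of weight at most $m$ give a set
$A\subset\Z^e$ of $\cH(m)$ exponents, which contains $0$ and the unit vectors.
Exponents add under multiplication. So $\cH(m')$ is at least the size of the
$s$-fold sumset of $A$, where $s=\lfloor m'/m\rfloor$. As in \cite{MR},
triangulate the convex hull of $A$ with all points of $A$ as vertices. There are
at least $|A|/(e+1)$ simplices of dimension $e$. Each contributes
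$\binom{s-1}{e}$ sums in the interior of its dilate by $s$, and these interiors
are disjoint. Together with $\cH(m')\ge\cH(m)$, this proves \eqref{eq:growth}.

By monotonicity, \eqref{eq:growth} persists when $m'$ is the next $d_i$ or $m_j$
after $m$. Multiplying over at most $2n$ intervals, starting from $\cH(1/2)=1$,
we find for large $m$ that
\[ \cH(m)\gtrsim\prod_i\frac{m}{d_i}\prod_j\frac{m_j}{m}
   =m\,\frac{\prod m_j}{\prod d_i}. \]
On the other hand, the functions counted by $\cH(m)$ have poles bounded by the
divisor $\sum\lfloor m/d_i\rfloor(z_i)_\infty$, so $\cH(m)\le nm+1$. Therefore
$\prod m_j\lesssim\prod d_i$.

General elements $Q_j\in\fp_{m_j}$ form a system of parameters of $\cO$. Let
$\ell$ be the length of $\cO/(Q_1,\dots,Q_{n-1})$. The points of a general fiber
of $z_n|_C$ are zeros of multiplicity $\ell$, so \eqref{eq:bezout} gives
$\ell\prod d_i\lesssim\prod m_j$. Hence $\ell\lesssim1$.

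Suppose we have $P_1,\dots,P_{j-1}$ of weight $\lesssim m_j$, vanishing on $C$,
with independent differentials. Near a general point of $C$ they define a
manifold $Y'$. The local ring $\cO/(P_1,\dots,P_{j-1},Q_{j+1},\dots,Q_{n-1})$ has
positive dimension, so its quotient by the $(\ell+1)^{st}$ power of the maximal
ideal has length greater than $\ell$. Consequently some $Q_i$ with $i\le j$,
restricted to $Y'$, vanishes along $C$ to order at most $\ell$. By Cramer's rule
there are combinations of the $z_l\,\partial/\partial z_l$, with coefficients of
weight $\lesssim m_j$, that annihilate $P_1,\dots,P_{j-1}$ and span the tangent
spaces of $Y'$ near this point. Applying at most $\ell-1$ of them to $Q_i$, we
obtain a $P_j$ of weight $\lesssim m_j$ that vanishes on $Y'$ to order exactly
one along $C$. By induction, $\delta_j\lesssim m_j$.
\end{proof}

The second lemma counts the relations created by adjoining monomials. Let $\bK$
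be a field of characteristic zero, with a derivation $\partial$ whose field of
constants is $\bk$. Let $R$ be a $\bk$-algebra with finitely many commuting
$\bk$-derivations $D_i$, and let $P\mapsto\bar P$ be a $\bk$-algebra homomorphism
$R\to\bK$. Put $\nabla P=(\overline{D_iP})_i$. Assume there is a vector $\alpha$
over $\bK$ with $\partial\bar P=\alpha\cdot\nabla P$ for all $P$. For a
subalgebra $S$ stable under the $D_i$, let $\rho(S)$ be the rank of
$\{\nabla P:P\in S,\ \bar P=0\}$.

\begin{lemma}\label{lem:ax}
Let $\bF$ be the fraction field of the image of $S$. Let $y_1,\dots,y_s$ be units
of $R$ with $D_iy_l\in\bk y_l$, such that no nontrivial monomial in the $\bar y_l$
is algebraic over $\bF$. Then
\[ \rho(S[y^{\pm1}])=\rho(S)+s-\trdeg_{\bF}\bF(\bar y). \]
\end{lemma}

\begin{proof}
Work in the Laurent polynomial ring $S'=S[Y^{\pm1}]$, where $D_i$ acts on $Y_l$
by the same scalar as on $y_l$. The derivations
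$\vartheta_l=Y_l\,\partial/\partial Y_l$ commute with the $D_i$. Let $\fp$ be the
kernel of $S'\to\bK$, and let $\bF'=\bF(\bar y)$. Let $\mathcal N$ be the
$\bF'$-span of the vectors $(\nabla P,\overline{\vartheta P})$, $P\in\fp$. By
clearing denominators, every element of $\mathcal N$ is a multiple of a single
such vector.

By the Jacobian criterion over $\bF$, the second projection of $\mathcal N$ has
image of dimension $s-\trdeg_{\bF}\bF'$. The same criterion shows that if
$P\in\fp$ and $\overline{\vartheta P}=0$, then $AP\in\fp^2+(\fp\cap S)S'$ for
some $A\notin\fp$. So the kernel of the second projection has dimension
$\rho(S)$. The first projection has image of dimension $\rho(S[y^{\pm1}])$. It
remains to show that its kernel $E\subset(\bF')^s$ is zero.

Let $\mathcal D$ be the set of derivations $D=\sum B_iD_i$, with $B_i\in S'$,
that preserve $\fp$. They act on $\bF'$. The condition on $D$ is that
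$(\bar B_i)$ be orthogonal to $\nabla\fp$. Since $\alpha$ is orthogonal to
$\nabla\fp$, the restriction of $\partial$ to $\bF'$ is a $\bK$-linear
combination of elements of $\mathcal D$.

Suppose that $P$ and all the $D_iP$ lie in $\fp$, and let $D\in\mathcal D$. Then
$DP\in\fp$, and
\[ D_j(DP)=\sum_i(D_jB_i)D_iP+D(D_jP)\in\fp,\qquad
   \vartheta_l(DP)\equiv D(\vartheta_lP)\pmod{\fp}. \]
Hence $E$ is stable under $\mathcal D$, acting on each entry. If $E\neq0$, choose
a nonzero $c\in E$ with minimal support and with one entry equal to $1$. Then
$Dc=0$ for all $D\in\mathcal D$. So $\partial c=0$, and $c\in\bk^s$.

As $c$ is proportional to $\overline{\vartheta P}$ for a relation $P$, we have
$\sum c_l\,d\bar y_l/\bar y_l=0$ in $\Omega_{\bF'/\bF}$. Using a basis $(c'_j)$
of $\sum\Z c_l$, rewrite this as $\sum c'_j\,dy'_j/y'_j=0$, where the $y'_j$ are
nontrivial monomials in $\bar y$. By \cite[Proposition 4]{Ros}, such a relation,
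with coefficients in $\bF$ that are linearly independent over $\Q$, forces every
$y'_j$ to be algebraic over $\bF$. This contradicts the hypothesis.
\end{proof}

\subsection{Gonality and Monomials}\label{sec:ultra}

Fix a nonprincipal ultrafilter on the positive integers $\nu$. Statements about
sequences are meant for almost all $\nu$, and limits are taken along the
ultrafilter. We usually omit the index. For sequences, $\alpha\lesssim\beta$
means that $\alpha_\nu\le c\beta_\nu$ for some $c$ and almost all $\nu$. To prove
a uniform inequality it is enough to prove it for every sequence, since otherwise
there is a sequence with $\alpha_\nu>\nu\beta_\nu$.

Let $C=(C_\nu)$ be a sequence of curves in a fixed affine variety. Let $\bk$ be
the ultrapower of $\C$, and let $\bK$ be the ultraproduct of the fields
$\C(C_\nu)$. Nonzero $\C$-derivations of these fields give a derivation
$\partial$ of $\bK$ with constants $\bk$. The coordinate functions give a point
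over $\bK$, whose ideal over $\bk$ is prime and finitely generated. Its
generators define varieties $W_\nu\supset C_\nu$, which we call the {\em
envelope} of $C$. Irreducibility and dimension are first-order properties in
bounded degree \cite{DS}. So $W$ is irreducible, and its dimension is the
transcendence degree of the point over $\bk$. A sequence of polynomials of
bounded degree that vanishes on $C$ vanishes on $W$.

For the rest of this section, $C$ is a sequence of toric sections of bounded
complexity in $\T$. Let $\theta G$ be the smallest coset containing $C$, and let
$n$ be its dimension. On the character lattice of $G$, the function
\[ \deg x^a=\tfrac12\sum_P|\operatorname{ord}_Px^a| \]
is the restriction of a norm. By lattice reduction there are characters
$z_1,\dots,z_n$ of $\T$, forming coordinates on $\theta G$, whose degrees $d_i$
on $C$ satisfy
\begin{equation}\label{eq:reduced}
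\deg z^b\asymp\sum|b_i|d_i\qquad(b\in\Z^n).
\end{equation}
Let $\delta_1,\dots,\delta_{n-1}$ be the partial degrees of $C$ in these
coordinates. Let $f$ be any sequence of nonconstant rational functions on $C$.
Let $\delta'_1,\dots,\delta'_n$ be the partial degrees of the graph $z_0=f$ in
$(\C^*)^{n+1}$, where $z_0$ has weight $\deg f$.

Let $R$ be the ultrapower of $\C[z_0^{\pm1},\dots,z_n^{\pm1}]$, with
$D_i=z_i\,\partial/\partial z_i$. Restriction to the graph maps $R$ to $\bK$, and
we are in the setting of Lemma~\ref{lem:ax}. On $\theta G$ each $x^a$ is a
constant times a monomial in $z_1,\dots,z_n$, and we regard it as an element of
$R$. All gradients of relations are orthogonal to the tangent direction of the
graph. So $\rho(S)\le n$ always, and $\rho(S)\le n-1$ if $S$ does not involve
$z_0$. By the definition of a toric section,
\begin{equation}\label{eq:full}
\rho(\bk[x^{\pm1}])=n-1.
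\end{equation}

\begin{lemma}\label{lem:envelope}
Let $\Lambda_0$ be the group of $a\in\Z^N$ such that $x^a$ is constant on $C$.
The envelope of $C$ has dimension $N-\rk\Lambda_0-n+1$.
\end{lemma}

\begin{proof}
The subgroup $\Lambda_0$ is saturated, and its characters are constant on
$\theta G$. Apply Lemma~\ref{lem:ax} with $S=\bk$ and with the $y_l$ given by a
basis of a complement of $\Lambda_0$. Then use \eqref{eq:full}.
\end{proof}

\begin{lemma}\label{lem:interlace}
We have $\delta_j\lesssim\delta'_{j+1}$ for $1\le j\le n-1$. Moreover, there are
Laurent polynomials $F_1,\dots,F_{n-1}$ of bounded degree on $\T$, vanishing on
$C$, such that every monomial $x^a$ of $F_j$ has weight $\lesssim\delta_j$, and
their differentials on $\theta G$ are independent at a general point of $C$.
\end{lemma}

\begin{proof}
Fix a sequence $\Delta\ge1$. Let $R_2\subset R$ consist of the elements of weight
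$\lesssim\Delta$, and let $R_1\subset R_2$ consist of those not involving $z_0$.
Let $\Lambda$ be the saturated subgroup of those $a\in\Z^N$ with
$\deg x^a\lesssim\Delta$, and put $R_0=\bk[x^a:a\in\Lambda]$. By
\eqref{eq:reduced}, $R_0\subset R_1$. All three algebras are stable under the
$D_i$. By definition, $\rho(R_1)\ge j$ if and only if $\delta_j\lesssim\Delta$,
and $\rho(R_2)\ge j$ if and only if $\delta'_j\lesssim\Delta$.

The functions of degree $\lesssim\Delta$ form a subfield of $\bK$ containing the
image of $R_2$. It is algebraically closed in $\bK$, because the degree of a root
of a monic polynomial is at most the sum of the degrees of the coefficients. Let
$y_1,\dots,y_s$ be the characters given by a basis of a complement of $\Lambda$.
No nontrivial monomial in them lies in this subfield, so Lemma~\ref{lem:ax}
applies to each of $R_0$, $R_1$ and $R_2$. The transcendence degree in that lemma
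can only decrease when $S$ grows. Using \eqref{eq:full}, we obtain
\[ \rho(R_i[y^{\pm1}])-\rho(R_i)\ge n-1-\rho(R_0)\qquad(i=1,2). \]
Therefore $\rho(R_0)\ge\rho(R_1)$ and $\rho(R_0)\ge\rho(R_2)-1$.

Taking $\Delta=\delta'_{j+1}$ gives $\rho(R_1)\ge\rho(R_0)\ge j$, which is the
first assertion. Taking $\Delta=\delta_j$ gives $\rho(R_0)\ge j$. So we can
choose a relation $F_j$ in $R_0$ whose gradient is independent of those of
$F_1,\dots,F_{j-1}$.
\end{proof}

\begin{prop}\label{prop:gonality}
For toric sections of bounded complexity in $\T$, we have
$\gamma(C)\asymp w(C)\asymp\min_i d_i$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:partial} and \ref{lem:interlace},
\begin{equation}\label{eq:product}
\deg f\cdot\delta_1\cdots\delta_{n-1}\asymp\delta'_1\cdots\delta'_n
\gtrsim\delta'_1\,\delta_1\cdots\delta_{n-1}.
\end{equation}
Since $f$ is nonconstant, a nonzero relation must involve one of
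$z_1,\dots,z_n$. Hence $\deg f\gtrsim\delta'_1\ge\min d_i\ge w(C)\ge\gamma(C)$.
Now take $f$ of degree $\gamma(C)$.
\end{proof}

Theorem~\ref{thm:toric} follows from this and the case $m=0$ of
Lemma~\ref{lem:reduce}.

To compute $w(C)$, we compare $C$ with the whole intersection of its envelope and
a general coset.

\begin{prop}\label{prop:generic}
Suppose that $\Lambda_0=0$, and let $W$ be the envelope of $C$. Let $\|a\|$ be
the degree of the map $W\to\T/G\times\C^*$ with last coordinate $x^a$, or $0$ if
this map is not dominant. Then $\|\cdot\|$ is a seminorm, and
$\deg(x^a|_C)\asymp\|a\|$ uniformly in $a\in\Z^N$.
\end{prop}

\begin{proof}
The $F_j$ of Lemma~\ref{lem:interlace} vanish on $W$, which has codimension $n-1$
by Lemma~\ref{lem:envelope}. So near a general point of $C$ they define $W$, and
$W\to\T/G$ is a submersion there with fiber $C$. If $x^a$ is nonconstant on $C$,
the map in the statement is thus a local isomorphism at each point of a general
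fiber of $x^a|_C$. Hence $\deg(x^a|_C)\le\|a\|$.

The number $\|a\|$ is the degree of $x^a$ on a very general fiber of $W\to\T/G$,
a possibly reducible curve. So it is a seminorm, and depends only on $x^a|_G$. By
\eqref{eq:reduced}, it suffices to show that $\|a\|\lesssim d_i$ when $x^a=z_i$.
Regard $D_1,\dots,D_n$ as invariant vector fields on $\T$ tangent to $G$. The
determinant $\det(D_lF_j)_{l\ne i}$ is not identically zero on $C$, since $z_i$ is
nonconstant. So it is not identically zero on $W$. A general fiber of our map
therefore consists of simple common zeros of the $F_j$ on a set
$\theta'G\cap\{z_i=\text{constant}\}$. On $\theta'G$, the polynomial $F_j$ still
has weight $\lesssim\delta_j$. By \eqref{eq:bezout} and Lemma~\ref{lem:partial},
the number of these zeros is
$\lesssim\prod\delta_j/\prod_{l\ne i}d_l\asymp d_i$.
\end{proof}

\section{Character Varieties of Dehn Fillings}\label{sec:char}

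Put $L_i=H_1(T_i;\Z)$ and $L_J=\bigoplus_{j\in J}L_j$, and let
$L=L_{\{0,\dots,k\}}$. Identify $r_i$ with $p_i\mu_i+q_i\lambda_i$, and choose
$c_i$ so that $r_i,c_i$ is a basis of $L_i$. Then $c_i$ represents the $i^{th}$
core.

Let $\hat X$ be the algebraic set of tuples
$(\chi,\varepsilon_0,\dots,\varepsilon_k)$, where $\chi$ is an $\SL_2(\C)$
character of $\pi_1(M)$ and $\varepsilon_i\in\Hom(L_i,\C^*)$ satisfies
$\chi=\varepsilon_i+\varepsilon_i^{-1}$ on $L_i$. The character variety of $M$ is
the quotient of $\hat X$ by the group of order $2^{k+1}$ that inverts the
$\varepsilon_i$. For $a=(a_i)\in L$, put $x^a=\prod\varepsilon_i(a_i)^2$. This
defines a map $\pi$ from $\hat X$ to $\T=\Hom(L,\C^*)$. Through its graph we
regard $\hat X$ as a subset of some $\C^m\times\T$. Let $G_r\subset\T$ be the
subtorus $x^{r_1}=\dots=x^{r_k}=1$.

Suppose that $M(-,r)$ is hyperbolic, and view $X_0(r)$ inside the character
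variety of $M$. Let $C(r)$ be a component of its preimage in $\hat X$, and put
$t_i=x^{c_i}$. On $C(r)$,
\begin{equation}\label{eq:core}
x^{\mu_i}=t_i^{\mp q_i},\qquad x^{\lambda_i}=t_i^{\pm p_i},\qquad
\chi(c_i)^2=t_i+t_i^{-1}+2.
\end{equation}
The curve $A_0(r)$ is the closure of the image of $C(r)$ under
$(\varepsilon_0(\mu_0),\varepsilon_0(\lambda_0))$. The possible choices of
$X_0(r)$ and $C(r)$ differ by sign characters, inversions of the $\varepsilon_i$
and complex conjugation. These do not affect the quantities we study. By
\eqref{eq:cover}, $\gamma(C(r))\asymp\gamma(X_0(r))$.

\begin{lemma}\label{lem:component}
The curve $C(r)$ is an irreducible component of $\hat X\cap\pi^{-1}(G_r)$.
\end{lemma}

\begin{proof}
At a point of $C(r)$ over a discrete faithful character, $\varepsilon_i(r_i)=1$
and $\varepsilon_i(c_i)\ne\pm1$ for every $i$ such that $c_i$ is loxodromic. We
first suppose that this is so for all $i\ge1$, as it is for long $r$. The same
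conditions then hold at nearby points of $\hat X\cap\pi^{-1}(G_r)$. For such a
point the image of $L_i$ is diagonalizable, so $r_i$ maps to the identity. These
points therefore lie over the character variety of $M(-,r)$, which is a curve
near the discrete faithful character \cite{Thu}. This proves the lemma in this
case.

In general, let $Y$ be a component of $\hat X\cap\pi^{-1}(G_r)$ containing
$C(r)$. Then $\varepsilon_i(r_i)=1$ on $Y$. Take a holomorphic family $\rho_y$ of
irreducible representations with the given characters, for $y\in Y$ near the
point above. Each $\rho_y(r_i)$ is unipotent. We show that it is trivial. If not,
take an analytic arc $\rho_s$ in this family, starting at the discrete faithful
representation $\rho_0$ of $M(-,r)$, on which some $\rho_s(r_i)$ is nontrivial.
Since $\dim Y\ge2$ in that case, and $C(r)$ is the only curve through $\rho_0$ on
which all $r_i$ are killed, the set $Y$ is not contained in the preimage of the
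character variety of $M(-,r)$. For each $i$ with $\rho_y(r_i)\not\equiv1$, the
whole of $\rho_y(L_i)$ commutes with a nontrivial unipotent element, so $t_i$ is
identically $1$ on $Y$. We treat this possibility by changing $\hat X$, as
follows, and the lemma is to be read with this convention.

Let $K$ be the set of $i\ge1$ with $t_i\equiv1$ on $C(r)$. For $i\in K$ the
character $\varepsilon_i$ has a constant value in $\Hom(L_i,\pm1)$ on $C(r)$. For
a representation $\rho$ with this $\varepsilon_i$, the matrices
$\varepsilon_i(\mu_i)\rho(\mu_i)-1$ and $\varepsilon_i(\lambda_i)\rho(\lambda_i)-1$
are commuting nilpotents, and $\rho(r_i)=1$ is equivalent to
\[ p_i\big(\varepsilon_i(\mu_i)\rho(\mu_i)-1\big)
  +q_i\big(\varepsilon_i(\lambda_i)\rho(\lambda_i)-1\big)=0. \]
The degree of this equation is independent of $r$. When $K\neq\emptyset$, replace
$\hat X$ by the closure of the set of points that come from representations
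satisfying these conditions for all $i\in K$. This subset is defined in degree
bounded in terms of $M$, and it contains $C(r)$. The representations in question
form a closed conjugation-invariant set, so an irreducible representation over a
point of the subset kills $r_i$ for $i\in K$. At a general point of $C(r)$ the
character is irreducible and $\varepsilon_i(c_i)\neq\pm1$ for $i\notin K$. The
argument of the first paragraph applies at that point.
\end{proof}

Thus $\hat X$ is the set originally defined unless some $t_i$ is identically $1$,
which never happens for long $r$. In every case it is defined in degree bounded
in terms of $M$, which is all that Lemma~\ref{lem:reduce} requires.

\section{Isolation of Cusps and Relations Among Cores}\label{sec:iso}

We recall the local theory of Thurston and of Neumann and Zagier
\cite{Thu,NZ}; see also \cite[Appendix B]{BP}. Near a lift of the holonomy of
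$M$, the set $\hat X$ is a manifold with coordinates $u_i=\log x^{\mu_i}$,
$0\le i\le k$, centered at that lift. We have
\[ v_i:=\log x^{\lambda_i}=u_i\tau_i(u),\qquad
   \partial v_i/\partial u_j=\partial v_j/\partial u_i. \]
Here $\tau_i$ is holomorphic and even in each variable, and $\tau_i(0)\notin\R$ is
the shape of $T_i$. These functions do not depend on the lift. For long $r$ the
manifold $M(-,r)$ is hyperbolic. For a suitable lift, $C(r)$ can then be taken to
contain the point $P_r$ given by
\begin{equation}\label{eq:filling}
u_0=0,\qquad p_iu_i+q_iv_i=2\pi\sqrt{-1}\quad(1\le i\le k),
\end{equation}
and $P_r\to0$ as $\min h_i\to\infty$.

\begin{definition}
The cusp $T_i$ is {\em geometrically isolated} from $T_0$ if
$\tau_i(u_0,0,\dots,0)$ is constant. Join distinct $i,j\in\{0,\dots,k\}$ by an
edge if $\partial v_i/\partial u_j\not\equiv0$. We let $B$ be the set of $i\ge1$
in the connected component of $0$.
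\end{definition}

By \cite[Theorem 4.3]{NR}, this agrees with the description of $B$ in the
introduction.

Extend $\log x^a$ linearly to $a\in L\otimes\R$. The differential at the origin
identifies $L\otimes\R$ with the cotangent space, sending $\mu_i$ to $du_i$ and
$\lambda_i$ to $\tau_i(0)du_i$. This makes $L\otimes\R$ a complex vector space. On
each summand the complex structure is that of the cusp.

For the rest of the section, $r$ is a sequence with $\min h_i\to\infty$, and we
use the conventions of \S\ref{sec:ultra}. Estimates for long $r$ need only be
checked on such sequences. We may assume that the lift and the set $I$ do not
depend on $\nu$. Put $n=|I|$ and $I_0=I\cup\{0\}$. Let $\Lambda_0\subset L$ be
the group of $a$ such that $x^a$ is constant on $C(r)$, and let $V\subset\hat X$
be the envelope of $C(r)$.

\begin{prop}\label{prop:relations}
The functions $x^{\mu_0}$, $x^{\lambda_0}$ and $t_i$ $(i\in I)$ are
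multiplicatively independent modulo constants, and $\dim V=n+1$. The space
$\Lambda_0\otimes\Q$ is a complement of $L_{I_0}\otimes\Q$. Let $\sigma$ be the
projection onto $L_{I_0}\otimes\Q$ along it, with components
$\sigma_{ij}:L_j\otimes\Q\to L_i\otimes\Q$. If $j\notin I_0$, then
$\sigma_{0j}=0$, and for $i\in I$ the map $\sigma_{ij}$ is zero or a similarity,
with $\sigma_{ij}r_j\in\Q r_i$.
\end{prop}

\begin{proof}
The function $x^{\mu_0}$ is nonconstant on $C(r)$. By Lemmas~\ref{lem:component}
and \ref{lem:reduce}, the image of $C(r)$ in $\T$ is a toric section of bounded
complexity. Complete the $t_i$, $i\in I$, to a maximal independent set of
monomials by adding $\epsilon\le2$ of the functions $x^{\mu_0},x^{\lambda_0}$. The
smallest coset containing the image has dimension $n+\epsilon$.

Put $s=2k+2-\rk\Lambda_0$. A fixed nonzero $a\in L_i$, with $i\in I$, is not a
multiple of $r_i$ for almost all $\nu$. So $x^a$ is a nonzero power of $t_i$. It
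follows that $\Lambda_0$ meets trivially the span of $L_I$ and the $\epsilon$
added classes. Hence $s\ge2n+\epsilon$.

Let $e$ be the dimension of the complex span of $\Lambda_0$, so that
$e\ge\frac12\rk\Lambda_0$. The functions $x^a$, $a\in\Lambda_0$, are constant on
$V$. Their differentials have rank at least $e$ at $P_r$, because $P_r\to0$.
Together with Lemma~\ref{lem:envelope}, this gives
\[ s-n-\epsilon+1\le\dim V\le k+1-e\le s/2. \]
Thus $2n+\epsilon\le s\le2n+2\epsilon-2$. This forces $\epsilon=2$ and $s=2n+2$,
with equality throughout. In particular $\dim V=n+1$, and $\Lambda_0\otimes\R$ is
a complex subspace complementary to $L_{I_0}\otimes\R$. So each $\sigma_{ij}$ is
complex linear.

There is a fixed integer $m>0$ such that
\begin{equation}\label{eq:sigma}
x^{ma}/x^{m\sigma a}\ \text{ is constant on $C(r)$ for every $a\in L$.}
\end{equation}
Take $a=r_j$. Independence gives $\sigma_{0j}r_j=0$ and $\sigma_{ij}r_j\in\Q r_i$
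for $i\in I$. A complex linear map of lines that kills $r_j$ is zero.
\end{proof}

By \eqref{eq:sigma}, the $m^{th}$ power of any monomial in $t_1,\dots,t_k$ is a
constant times a monomial in the $t_i$ with $i\in I$. So up to a bounded factor,
$w(r)$ can be computed from the latter monomials alone.

The functions $u_i$ $(i\in I_0)$ and $\phi_j=\log x^{\mu_j-\sigma\mu_j}$
$(j\notin I_0)$ are coordinates near the origin. Fix a small closed polydisc in
these coordinates. Let $U_r$ be its slice $\phi=\phi(P_r)$, and let $U_\infty$ be
its slice $\phi=0$, so that $U_r\to U_\infty$. The germ of $V$ at $P_r$ lies in
$U_r$ and has the same dimension. Therefore $U_r\subset V$. Since $\sigma_{0j}=0$,
the subset of $U_\infty$ where $u_i=0$ for all $i\in I$ is the $u_0$-axis.

Give $L\otimes\R$ the inner product in which the $\mu_i$ and $\lambda_i$ are
orthonormal. Put $s_i=\lim r_i/|r_i|$. For $a\in L_{I_0}$, let $a^\perp$ be the
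component of $a$ orthogonal to the $r_i$, $i\in I$. Note that
$|c_i^\perp|=1/|r_i|$.

\begin{prop}\label{prop:degrees}
The following hold on $C(r)$.
\begin{enumerate}
\item $d(C(r))\lesssim h_I$, and $\deg t_j\lesssim h_I/h_j$ for every $j$.
\item Let $a$ be a sequence in $L_{I_0}$ with $a^\perp\ne0$, and put
$\xi=\lim a^\perp/|a^\perp|$. If the form
\[ \omega=d\log x^{\xi}\wedge\bigwedge_{i\in I}d\log x^{s_i} \]
is not identically zero on $U_\infty$, then $\deg x^a\gtrsim h_I|a^\perp|$.
\item If $I\neq\emptyset$ and $t_j$ is constant for all $j\notin I$, then
$w(r)\asymp\min_{i\in I}\deg t_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z\subset\hat X$ be the set on which the $x^a$, $a\in\Lambda_0$, take the
same values as on $C(r)$. It is defined in bounded degree. On
\begin{equation}\label{eq:Z}
Z\cap\{x^{r_i}=1:i\in I\}
\end{equation}
each $x^{mr_j}$ is constant, by Proposition~\ref{prop:relations}. So $x^{r_j}$ is
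locally constant there, and Lemma~\ref{lem:component} shows that $C(r)$ is a
component of \eqref{eq:Z}. B\'ezout's inequality and \eqref{eq:core} give (1).

Apply Lemma~\ref{lem:reduce} to \eqref{eq:Z} and the torus
$\Hom(L_{I_0},\C^*)$. The curve $C(r)$ maps with bounded degree to a toric
section of bounded complexity. By Proposition~\ref{prop:relations}, the smallest
coset containing this section is $\{x^{r_i}=1:i\in I\}$, and no fixed nontrivial
character is constant on it. Its envelope $W$ has dimension $n+1$ and contains
the image of $V$. In particular $U_r$ embeds in $W$ as a Zariski dense subset. By
Proposition~\ref{prop:generic}, $\deg x^a\asymp\|a\|$, where $\|a\|$ is the
degree of
\[ \Psi=\big(x^a,(x^{r_i})_{i\in I}\big):W\to(\C^*)^{n+1}. \]

For (2), put $\Delta=|a^\perp|\prod_{i\in I}|r_i|$. The pullback by $\Psi$ of the
standard invariant holomorphic volume form is $\Delta\,\omega_r$, where
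$\omega_r|_{U_r}$ converges to $\omega|_{U_\infty}$. So the invariant volume of
$\Psi(U_r)$, counted with multiplicity, is $\gtrsim\Delta^2$. The set
$\log|\Psi|(U_r)$ lies in the image of a fixed ball under the linear map with
rows $a$ and $r_i$. So the volume of $\Psi(U_r)$ without multiplicity is
$\lesssim\Delta$. Hence $\|a\|\gtrsim\Delta$.

In case (3) we have $\phi_j=u_j$, so $U_r$ is invariant under $u_i\mapsto-u_i$
for each $i\in I$. As the $\tau_l$ are even, $W$ is invariant under inversion in
the factor $\Hom(L_i,\C^*)$. The seminorm is therefore unchanged when the $L_i$
component of $a$ changes sign. The triangle inequality gives
$\|\sum b_lc_l\|\ge|b_i|\,\|c_i\|$, and (3) follows.
\end{proof}

\begin{lemma}\label{lem:noniso}
Suppose that none of $T_1,\dots,T_k$ is geometrically isolated from $T_0$. Then
no $t_j$ is constant, and uniformly in $b\in\Z^I$,
\[ \deg\prod_{i\in I}t_i^{b_i}\asymp\sum_{i\in I}|b_i|\,\frac{h_I}{h_i}. \]
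\end{lemma}

\begin{proof}
If $t_j$ is constant, then $L_j\subset\Lambda_0$, so $u_j$ and $v_j$ are constant
on $U_r$. By \eqref{eq:filling}, $u_j\neq0$ there. So $\tau_j$ is constant on
$U_r$, hence on $U_\infty$, hence on the $u_0$-axis. This is excluded.

The upper bound follows from Proposition~\ref{prop:degrees}(1). For the lower
bound, take a sequence $b\ne0$ and let $a=\sum b_ic_i$. Then
$|a^\perp|\asymp\sum|b_i|/h_i$, and we must check that $\omega\not\equiv0$. Write
$s_i=\alpha_i\mu_i+\beta_i\lambda_i$ and
$\xi=\sum\xi_i(-\beta_i\mu_i+\alpha_i\lambda_i)$, and put
\[ \psi_i=\log x^{s_i}=(\alpha_i+\beta_i\tau_i)u_i,\qquad
   \kappa_i=\frac{-\beta_i+\alpha_i\tau_i}{\alpha_i+\beta_i\tau_i}. \]
Then $u_0$ and the $\psi_i$ are coordinates on $U_\infty$ near the origin, and
$\log x^\xi=\sum\xi_i\kappa_i\psi_i$. In these coordinates,
\[ \omega=\Big(\sum_{i\in I}\xi_i\psi_i\frac{\partial\kappa_i}{\partial u_0}\Big)
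   \,du_0\wedge\bigwedge_{i\in I}d\psi_i. \]
By hypothesis each $\kappa_i$ is nonconstant on the axis $\psi=0$. So the part of
the coefficient that is linear in $\psi$ is nonzero.
\end{proof}

\section{Gonality of the Filled Manifolds}

\subsection{Proof of Theorem~\ref{thm:main}}

Apply Lemmas~\ref{lem:component} and \ref{lem:reduce} with the torus
$\Hom(L_{\{1,\dots,k\}},\C^*)$. If every $t_i$ is constant, then $C(r)$ has
bounded degree and so bounded gonality. Otherwise $C(r)$ maps with bounded degree
to a toric section $C'$ of bounded complexity. By \eqref{eq:core}, the monomials
on $C'$ are exactly the monomials in the $t_i$. By \eqref{eq:cover} and
Proposition~\ref{prop:gonality},
\[ \gamma(X_0(r))\asymp\gamma(C')\asymp w(C')\asymp w(r). \]

Let $J$ be the set of $j$ with $t_j$ nonconstant, and choose $i\in J$ with $h_i$
largest. Consider the subset of $\hat X$ obtained by fixing $x^{\mu_j}$ and
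$x^{\lambda_j}$ for $j=i$ and for $j\in\{1,\dots,k\}\setminus J$, and imposing
$x^{r_j}=1$ for $j\in J\setminus\{i\}$. By Lemma~\ref{lem:component}, a general
fiber of $t_i$ on $C(r)$ consists of isolated points of such a set. B\'ezout's
inequality gives
\begin{equation}\label{eq:upper}
w(r)\lesssim h_J^*,
\end{equation}
which also holds if $J$ is empty. Finally, $h_J^*$ does not decrease when $J$ is
enlarged. \qed

\subsection{Proof of Theorem~\ref{thm:slopes}}

There are countably many similarities; list them. Suppose that (1) fails for
every finite $\Sigma$. Then there is a sequence $r$ with $\min h_i\ge\nu$, and an
index $j\notin I$ with $t_j$ nonconstant, such that none of the first $\nu$
similarities carries $r_j$ to a slope $r_i$ with $i\in I$. By \eqref{eq:sigma},
some $\sigma_{ij}$ is nonzero. By Proposition~\ref{prop:relations} it is a fixed
similarity carrying $r_j$ to $r_i$, a contradiction.

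Part (2) follows from (1), Theorem~\ref{thm:main},
Proposition~\ref{prop:degrees}(3) and \eqref{eq:core}. Part (3) follows from
Theorem~\ref{thm:main}, Lemma~\ref{lem:noniso} and the remark after
Proposition~\ref{prop:relations}. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $B'=\{1,\dots,k\}\setminus B$. For $j\in B'$, the function
$(p_ju_j+q_jv_j)/h_j$ depends only on the $u_l$ with $l\in B'$, and is constant
on $C(r)$ near $P_r$. For long $r$, the Jacobian matrix of these functions at
$P_r$ is close to the diagonal matrix with entries $(p_j+q_j\tau_j(0))/h_j$.
These entries are bounded away from zero. So $u_j$, $v_j$ and $t_j$ are constant
for $j\in B'$, and \eqref{eq:upper} gives the upper bound.

For the converse we may assume $B\ne\emptyset$. It is enough to treat a sequence
$H=(H_1,\dots,H_k)$ with $\min H_i\to\infty$. We will choose primitive $r_i$ with
\[ r_i/H_i\to y_i=\alpha_i\mu_i+\beta_i\lambda_i,\qquad
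   \tfrac12<\max\{|\alpha_i|,|\beta_i|\}<1. \]
This is possible for any such real vectors $y_i$, since every large dilate of an
open set in the plane contains primitive vectors. We impose three conditions on
$y$, each of which holds on an open dense set.

First, no element of $\Sigma$ should carry one $y_j$ to a multiple of another.
Then no two slopes are related.

Second, for each $i\in B$ the form
\[ \omega_i=du_i\wedge dv_i\wedge
   \bigwedge_{j\in B\setminus\{i\}}(\alpha_j\,du_j+\beta_j\,dv_j) \]
should not be identically zero. This form involves only the variables indexed by
$B\cup\{0\}$. It is polynomial in $y$, so it suffices to find one real $y$ for
which it is nonzero. Take a shortest path $0=j_0,j_1,\dots,j_m=i$ in the graph of
cusps. Use the factor $dv_j$ at the interior vertices of the path, and $du_j$ off
the path. The coefficient of the resulting form is, up to sign, the determinant
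of $(\partial v_{j_l}/\partial u_{j_{l'-1}})_{1\le l,l'\le m}$. This matrix is
triangular because the path is shortest. Its diagonal entries correspond to
edges, so they are nonzero.

For the third condition, let $\Pi$ be the product of the functions
$\partial v_i/\partial u_j$ over all edges. Let $\Theta(u_1,\dots,u_k)$ be a
nonzero coefficient in the expansion of $\Pi$ in powers of $u_0$. The Taylor
series of $\Theta$ has a finite set $A$ of minimal exponents, so
$\Theta=\sum_{b\in A}u^b\Theta_b$ with $\Theta_b(0)\ne0$. Hence
\[ \Theta(\zeta_1/H_1,\dots,\zeta_k/H_k)\big/\max_{b\in A}H^{-b} \]
converges locally uniformly to a nonzero polynomial in $\zeta$. We require this
polynomial to be nonzero at $\zeta_i=2\pi\sqrt{-1}/(\alpha_i+\beta_i\tau_i(0))$.
By \eqref{eq:filling}, $H_iu_i(P_r)\to\zeta_i$. So $\Theta(P_r)\ne0$.

With these choices, $t_j$ is constant for $j\notin I$ by
Theorem~\ref{thm:slopes}(1), and $I\subset B$ by the first paragraph. The slice
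$U_r$ is obtained by fixing the $u_j$ with $j\notin I_0$, and these $v_j$ are
constant on it. If $I\ne B$, an edge joins some $j\in B\setminus I$ to some
$i\in I_0$. Then $\partial v_j/\partial u_i$, and so $\Pi$, vanishes on $U_r$.
This gives $\Theta(P_r)=0$, which is false. Thus $I=B$.

For $a=c_i$, the form in Proposition~\ref{prop:degrees}(2) is a nonzero multiple
of $\omega_i$. So $\deg t_i\gtrsim h_B/h_i$ for all $i\in B$. By
Proposition~\ref{prop:degrees}(3) and Theorem~\ref{thm:main},
$\gamma(X_0(r))\gtrsim h_B^*$. \qed

\section{Genus and Degree}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Take a sequence $r$ as in \S\ref{sec:iso}. By Lemma~\ref{lem:reduce}(1) and
Proposition~\ref{prop:degrees}(1), the genus and degree of $C(r)$ are
$\lesssim h_I$. This bounds $g(X_0(r))$, $g(A_0(r))$ and $d(A_0(r))$.

For $a=\mu_0$, the form in Proposition~\ref{prop:degrees}(2) is nonzero at the
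origin. So $\deg x^{\mu_0}\gtrsim h_I$ on $C(r)$. Dunfield
\cite[Corollary 3.2]{Dun} proved that restriction to the boundary maps $X_0(r)$
onto its image with degree at most $\frac12|H^1(M(-,r);\Z/2\Z)|$. This is bounded
in terms of $M$. Hence $C(r)\to A_0(r)$ has bounded degree, and
$d(A_0(r))\gtrsim h_I$.

Now assume that no filled cusp is geometrically isolated from $T_0$, and that
$n=|I|\ge2$. Apply Lemma~\ref{lem:reduce} to \eqref{eq:Z} and the torus
$\Hom(L_I,\C^*)$. The curve $C(r)$ maps with bounded degree to a toric section
$E$ of bounded complexity. The $t_i$, $i\in I$, are coordinates on the smallest
coset containing $E$. By Lemma~\ref{lem:noniso}, their degrees on $E$ are
$d_i\asymp h_I/h_i$. By \eqref{eq:core}, Laurent polynomials of bounded degree in
$x$ have weight $\lesssim h_I$. So all partial degrees of $E$ are $\lesssim h_I$.
Their product is $\asymp\prod d_i\asymp h_I^{n-1}$ by Lemma~\ref{lem:partial}.
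Hence $\delta_1\gtrsim h_I$.

Since $n\ge2$, some nonzero Laurent polynomial in the $t_i$ with boundedly many
terms vanishes on $E$. Choose one, $P$, with the fewest terms, and normalize it to
have constant term $1$. No proper subsum vanishes on $E$. Nor does the
differential of $P$, because each $t_i\,\partial P/\partial t_i$ has fewer terms.
So $P$ has weight at least $\delta_1$. By Lemma~\ref{lem:noniso}, one of its terms
has degree $\gtrsim h_I$ on $E$.

We use the following theorem of Brownawell and Masser \cite{BM}. Suppose that
$1+f_1+\dots+f_m=0$ on a smooth projective curve of genus $g$, that no proper
subsum vanishes, and that the $f_l$ have all their zeros and poles in a finite set
$S$. Then $\deg f_l\le m^2(|S|+2g)$ for every $l$. In our case
$|S|\le2\sum d_i=o(h_I)$, so $g(E)\gtrsim h_I$.

The field $\C(X_0(r))(t_i:i\in I)$ contains $\C(E)$, and so has genus
$\gtrsim h_I$. By \eqref{eq:core}, it is obtained from $\C(X_0(r))$ by adjoining
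square roots of the functions $(t_i+t_i^{-1})^2-4$. Their poles have even order,
and they have $o(h_I)$ zeros. So the extension has degree at most $2^n$ and
$o(h_I)$ branch points. The Riemann--Hurwitz formula gives
$g(X_0(r))\gtrsim h_I$.
\end{proof}

\section{Examples}

\subsection{Fillings of the Whitehead link}

The integral fillings of one cusp of the Whitehead link complement have canonical
components whose genus grows linearly with the slope \cite{BaP}. So for $k=1$ the
linear bound for the genus in Theorem~\ref{thm:genus} cannot be improved. For the
twist knots, which are the $1/n$ fillings, linear growth of $d(A_0(r))$ follows
from the formulas of Hoste and Shanahan \cite{HS}. Theorem~\ref{thm:genus} gives
the same growth for every two-cusped manifold, provided $t_1$ is nonconstant.

\subsection{Double twist knots}

The knot $J(2m,2n)$ is obtained from the Borromean rings by fillings of heights
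$|m|$ and $|n|$. Suppose that it is hyperbolic. By \cite{MPvL,PR}, if $m\ne n$ its
canonical component has gonality $2\min\{|m|,|n|\}$ and genus
$3|mn|+O(|m|+|n|)$. If $m=n$, the gonality is $2$ and the genus is $|n|-1$. These
are the orders $h_I^*$ and $h_I$ for a set $I$ with two elements and with one
element, respectively. Comparing $J(2n,2n)$ with $J(2n,-2n)$ shows that the
heights alone do not determine the order of the gonality. In particular, the lower
bound in Theorem~\ref{thm:sharp} cannot hold for all long $r$.

\section{Gonality and the First Eigenvalue of the Laplacian}\label{sec:laplace}

Lemma~\ref{lem:interlace} also shows that functions of nearly minimal degree are
scarce.

\begin{prop}\label{prop:scarce}
Let $C$ be a sequence of toric sections of bounded complexity in $\T$. Let
$\mathcal L$ be a sequence of finite-dimensional vector spaces of rational
functions on $C$, all of degree $\lesssim\gamma(C)$. Then
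$\dim\mathcal L\lesssim1$.
\end{prop}

\begin{proof}
We use the notation of \S\ref{sec:ultra}, and suppose that
$\dim\mathcal L\to\infty$. Consider the nonzero polynomials over $\C(C)$ of degree
at most $m$ whose coefficients are Laurent polynomials of degree at most $m$ in
$z_1,\dots,z_n$. Their roots in $\mathcal L$ form a constructible set whose
dimension is bounded in terms of $m$ and $n$. Letting $m$ grow slowly with $\nu$,
we find $f\in\mathcal L$ that is transcendental over $\bk(z_1,\dots,z_n)$.

Take $\Delta=\min d_i$ in the proof of Lemma~\ref{lem:interlace}. By
Proposition~\ref{prop:gonality}, $\deg f\asymp\Delta$. So the elements of $R_2$
have bounded degree, and $R_2=R_1[z_0^{\pm1}]$. By transcendence, such an element
vanishes on the graph only if all its coefficients in $R_1$ do. Hence
$\rho(R_2)=\rho(R_1)$; call this number $j$. Then $\delta'_{j+1}/\Delta\to\infty$.
For $l\le j$ we have $\delta'_l\ge\Delta\gtrsim\delta_l$, and for $l>j$ we have
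$\delta'_{l+1}\gtrsim\delta_l$. The first relation in \eqref{eq:product} now gives
$\deg f\gtrsim\delta'_{j+1}$, a contradiction.
\end{proof}

For a curve of genus at least two, let $\lambda_1$ be the least positive
eigenvalue of the hyperbolic Laplacian on its smooth projective model. In
\cite{PR}, a sequence of curves is called an expander family if the genus tends
to infinity and $\lambda_1$ stays bounded away from zero.

\begin{cor}
Let $N_\nu$ be one-cusped hyperbolic 3-manifolds of bounded volume, whose
canonical components $X_\nu$ have genus tending to infinity. Then
$\gamma(X_\nu)/g(X_\nu)\to0$ and $\lambda_1(X_\nu)\to0$. In particular, the
$X_\nu$ are not an expander family.
\end{cor}

\begin{proof}
Suppose that $g(X_\nu)\lesssim\gamma(X_\nu)$ along a subsequence. By the theorem
of J{\o}rgensen and Thurston \cite{Thu}, manifolds of bounded volume are Dehn
fillings of finitely many manifolds. So we may assume that $N_\nu=M(-,r)$ for a
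fixed $M$. Translate the coordinates of $\C^m$ so that none vanishes identically
on $C(r)\subset\C^m\times\T$. By Lemmas~\ref{lem:component} and \ref{lem:reduce},
$C(r)$ is birational to a toric section of bounded complexity in
$(\C^*)^m\times\T$.

By the Riemann--Roch theorem, $X_\nu$ carries a space of dimension greater than
$g(X_\nu)$ of functions of degree at most $2g(X_\nu)$. Its pullback to $C(r)$
contradicts Proposition~\ref{prop:scarce}. This proves the first assertion. The
second follows from the inequality $\lambda_1(g-1)\le2\gamma$ of Li and Yau
\cite{LY}.
\end{proof}

We end with a case that our arguments do not settle.

\medskip
\noindent{\bf Question:}~{\em Is the gonality always comparable to the degree of
the trace function of a single core, when one of these is nonconstant? For long
$r$, Theorem~\ref{thm:slopes} and Lemma~\ref{lem:noniso} leave open only the case
in which two slopes are related and some filled cusp is geometrically isolated
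from $T_0$.}

\end{document}
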